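\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\hin}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sphere theorems]{Differentiable sphere theorems with pinching constants of optimal order}
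\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the Ricci flow to show that a closed Riemannian manifold $M^n$ is diffeomorphic to a spherical space form under any one of the following pointwise conditions:
\begin{itemize}
\item[(1)] $R_0>\left(1-\frac{2-\sqrt2}{n-\sqrt2}\right)K_{max}$ and $n\ge7$;
\item[(2)] $K_{min}>\left(1-\frac{2-\sqrt2}{n-2}\right)R_0$ and $n\ge 7$;
\item[(3)] $\frac{Ric}{n-1}>(1-\delta)K_{max}$ and $n\ge4$, where $\delta>0$ does not depend on $n$.
\end{itemize}
Here $R_0$ is the normalized scalar curvature, and $K_{min},K_{max}$ are the extreme sectional curvatures at the point. The earlier pinching constants had the form $1-O(n^{-2})$ in (1) and (2), and $1-O(n^{-1})$ in (3). In all three cases the new order in $n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A sphere theorem tells how far the curvature of a closed manifold may deviate from a positive constant before the manifold can stop being a sphere. For the sectional curvature the answer is $\frac14$-pinching. This is due to Berger \cite{Ber60} and Klingenberg \cite{Kli61} up to homeomorphism, and to Brendle and Schoen \cite{BS09} up to diffeomorphism. The latter proof uses the Ricci flow, following Hamilton \cite{Ham82,Ham86} and B\"ohm and Wilking \cite{BW08}; see also the book \cite{Bre10}.

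Yau \cite[Problem 12]{Yau93} proposed to compare the sectional curvature with the normalized scalar curvature $R_0=\frac{\scal}{n(n-1)}$. Gu and Xu \cite{GX12} put his question in the following form.

\begin{conj}[Yau]
A closed simply connected Riemannian manifold $M^n$ with $K_{min}>\frac{n-1}{n+2}R_0$ is diffeomorphic to $\Sph^n$.
\end{conj}

They also compared $R_0$ with $K_{max}$, and obtained a differentiable sphere theorem for $R_0>\big(1-\frac{12}{5n(n-1)}\big)K_{max}$. Cui and Sun \cite[Theorem 1.1]{CS17} weakened this assumption to
\begin{equation}\label{CS}
R_0>\left(1-\frac{24(\sqrt{10}-3)}{n(n-1)}\right)K_{max}.
\end{equation}
Moreover, they and independently Gu, Xu and Zhao (see \cite[Remark 1.1]{CS17}) showed that
\begin{equation}\label{PIC}
R_0>\left(1-\frac{6}{n(n-1)}\right)K_{max}
\end{equation}
implies positive isotropic curvature. Brendle's classification theorem for positive isotropic curvature \cite{Bre19} has recently been extended to all dimensions by Brendle and Tsiamis \cite{BT26}. Hence a closed simply connected manifold satisfying \eqref{PIC} is diffeomorphic to $\Sph^n$. As far as we know, this is the best sphere theorem of its kind. For homology sphere theorems under upper curvature bounds, see Li, Matinpour and Petersen \cite{LMPb}.

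Our main theorem enlarges the pinching range by a factor of order $n$. Throughout the paper, manifolds are connected and curvature conditions are pointwise.

\begin{theorem}\label{Kmax}
Let $M^n$ $(n\ge7)$ be a closed Riemannian manifold. If
$$
R_0>\frac{n-2}{n-\sqrt2}\,K_{max}=\left(1-\frac{2-\sqrt2}{n-\sqrt2}\right)K_{max},
$$
then the normalized Ricci flow converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to a spherical space form, and to $\Sph^n$ if it is simply connected.
\end{theorem}

\begin{rem}
This assumption is weaker than \eqref{CS} for all $n\ge7$, and weaker than \eqref{PIC} for all $n\ge10$. We do not improve on \eqref{PIC} for $n\le9$. The constant $\frac{n-2}{n-\sqrt2}$ is probably not optimal, but it cannot be lowered below $\frac{n-2}{n}$. The order $\frac1n$ is optimal even for simply connected manifolds, see Example \ref{exam}.
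\end{rem}

In the direction of Yau's conjecture, the best known sufficient condition in general dimension is $K_{min}>\big(1-\frac{12}{n^2-n+12}\big)R_0$. It is due to Cui and Sun and to Gu, Xu and Zhao (see \cite[Section 3]{CS17}, and also Ge \cite{Ge26}). Under the conjectured condition, Li, Matinpour and Petersen \cite{LMPa} proved that $M$ is a rational homology sphere. The next theorem improves the known differentiable result for $n\ge19$. Its constant has the same order as the conjectured one, which is $1-\frac3{n+2}$.

\begin{theorem}\label{Kmin}
Let $M^n$ $(n\ge7)$ be a closed Riemannian manifold. If
$$
K_{min}>\left(1-\frac{2-\sqrt2}{n-2}\right)R_0,
$$
then the conclusion of Theorem \ref{Kmax} holds.
\end{theorem}

For the Ricci curvature, differentiable sphere theorems are known under the condition $\frac{Ric}{n-1}>\big(1-\frac{c}{n-1}\big)K_{max}$. Xu and Gu obtained $c=\frac65$ (see \cite[Theorem D]{GX12}), and Gu, Xu and Zhao obtained $c=\frac32$ (see \cite[Remark 1.2]{CS17}). Cui and Sun \cite[Theorem 1.2]{CS17} proved a version for the weak Ricci curvature $\frac14Ric^{[4]}$, with $c=6(\sqrt{10}-3)$. All these pinching constants tend to $1$ as $n\to\infty$. We show that one constant serves in all dimensions.

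\begin{theorem}\label{Ric}
There is an absolute constant $\delta\in(0,1)$ with the following property. If $M^n$ $(n\ge4)$ is a closed Riemannian manifold and
$$
\frac{Ric}{n-1}>(1-\delta)K_{max},
$$
then the conclusion of Theorem \ref{Kmax} holds.
\end{theorem}

\begin{cor}\label{weakRic}
The same conclusion holds if $\frac{Ric^{[k]}}{k(n-1)}>\left(1-\frac\delta k\right)K_{max}$ for some $1\le k\le n$.
\end{cor}

\begin{rem}
Our $\delta$ is effective but very small, and we do not compute it. Thus Theorem \ref{Ric} and Corollary \ref{weakRic} improve the known results in all sufficiently large dimensions.
\end{rem}

The earlier differentiable theorems on these pinching problems go through positive isotropic curvature or a stronger condition. This route is closed to us. Indeed, the assumptions of Theorems \ref{Kmax} and \ref{Ric} allow negative sectional curvatures of size comparable to $nK_{max}$. We construct new invariant sets for the Ricci flow instead.

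Section 2 fixes the notation and gives a convergence criterion. Theorems \ref{Kmax} and \ref{Kmin} are proved in Section 3. Theorem \ref{Ric} is proved in Section 4, which does not depend on Section 3.

\section{Preliminaries}

The space of real $n\times n$ matrices is the sum $\Sym\oplus\so$ of the symmetric and the skew matrices. We call a matrix \emph{pure} if it lies in one of the two summands. We write $\hin XY=\tr XY^T$ and $\iota X=X^T$. The Euclidean, operator and trace norms are denoted by $\abs X$, $\|X\|$ and $\|X\|_1$. The symbol $X\otimes Y$ stands for the operator $\hin{Y}{\cdot}X$. For an operator $F$ on matrices, $\|F\|$ is its operator norm with respect to $\abs{\,\cdot\,}$.

Let $\mathcal C$ be the space of algebraic curvature tensors on $\mathbb R^n$. Our sign convention makes $R_{ijij}$ a sectional curvature. The weak Ricci curvature $Ric^{[k]}$ is the sum of the Ricci curvatures of $k$ orthonormal vectors. For $R,S\in\mathcal C$ and a unit vector $v$, put
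$$
\hin RS=\frac14\sum R_{ijkl}S_{ijkl},\qquad \hin RS_v=\sum_{j,k,l}R_{vjkl}S_{vjkl},
$$
where $R_{vjkl}=R(v,e_j,e_k,e_l)$. The associated norm and seminorm are $\abs R$ and $\abs R_v$. For $h,k\in\Sym$ let
$$
(h\wedge k)_{ijkl}=\tfrac12\left(h_{ik}k_{jl}+k_{ik}h_{jl}-h_{il}k_{jk}-k_{il}h_{jk}\right),\qquad I=\id\wedge\id.
$$
We denote by $W$ or $R_W$ the Weyl part of $R$, and set $\lambda=(n-1)R_0$ and $E=Ric-\lambda\,\id$. Then
\begin{equation}\label{norm}
\abs R^2=\abs W^2+\frac{\abs{Ric}^2}{n-2}-\frac{\scal^2}{2(n-1)(n-2)}.
\end{equation}

An operator $F$ on matrices is called \emph{admissible} if it is self-adjoint and commutes with $\iota$. Its entries $F_{ij,kl}=\hin{F(e_ke_l^T)}{e_ie_j^T}$ then satisfy $F_{ij,kl}=F_{kl,ij}=F_{ji,lk}$. We define $\Gamma(F)\in\mathcal C$ and $\rho(F)\in\Sym$ by
$$
\Gamma(F)_{ijkl}=F_{ij,kl}-F_{ij,lk}+F_{ik,jl}-F_{il,jk},\qquad \rho(F)_{ik}=\sum_jF_{ij,kj}.
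$$
An admissible $F\ge0$ can be written as $\sum_aX_a\otimes X_a$ with pure $X_a$, and then $\rho(F)=\sum_aX_aX_a^T$. In particular, $\rho$ preserves inequalities.

Each $R\in\mathcal C$ gives an admissible operator $(\hat RX)_{ij}=\sum R_{ikjl}X_{kl}$. By the Bianchi identity, its restriction to $\so$ is the curvature operator, that is, $(\hat R\omega)_{ij}=\frac12\sum R_{ijkl}\omega_{kl}$. The following identities are read off from the definitions.

\begin{lem}
Let $R\in\mathcal C$ and $h,k\in\Sym$, and let $F$ be admissible. Then
\begin{gather}
\tr_{\so}\hat R^2=\abs R^2,\qquad \tr_{\Sym}\hat R^2=3\abs R^2,\qquad \rho(\hat R^2)(v,v)=\abs R_v^2,\label{id1}\\
\hin{\Gamma(F)}R=\tfrac12\tr_{\Sym}(F\hat R)+\tfrac32\tr_{\so}(F\hat R),\label{id2}\\
\Gamma(h\otimes k+k\otimes h)=2h\wedge k,\qquad\Gamma(X\mapsto hXh)=h\wedge h,\qquad\Gamma(\hat R\iota)=0,\label{id3}\\
\widehat{h\wedge h}\,(X)=\hin hXh-hX^Th,\qquad \langle\hat Rh,h\rangle=2\hin R{h\wedge h}.\label{id4}
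\end{gather}
If $F=\sum_aX_a\otimes X_a$ with pure $X_a$, then
\begin{equation}\label{id5}
\widehat{\Gamma(F)}(X)=FX+\sum_a\left(X_aXX_a^T-X_aXX_a-X_aX^TX_a\right).
\end{equation}
\end{lem}

Up to a constant rescaling of time, Hamilton's ODE is
$$
R'=Q(R),\qquad Q(R)=\Gamma(\hat R^2)=R^2+R^\#.
$$
We recall some facts from \cite[Section 2]{BW08}. The gradient of $\hin{Q(R)}R$ is $3Q(R)$, the map $Q$ sends Weyl tensors to Weyl tensors, and the ODE is equivalent to
\begin{equation}\label{system}
\begin{aligned}
\lambda'&=\lambda^2+\tfrac1n\abs E^2,\\
E'&=\tfrac{n-2}{n-1}\lambda E-\tfrac2{n-2}\left(E^2-\tfrac1n\abs E^2\id\right)+\hat WE,\\
W'&=Q(W)+\tfrac1{n-2}(E\wedge E)_W.
\end{aligned}
\end{equation}

\begin{known}[Hamilton \cite{Ham86}; see {\cite[Chapter 5]{Bre10}}]\label{Ham}
Let $n\ge3$, and let $\mathcal F\subset\mathcal C$ be closed, convex, $O(n)$-invariant and invariant under Hamilton's ODE. Suppose that, for each $\gamma\in(0,1)$, the elements of $\mathcal F$ whose sectional curvatures are not weakly $\gamma$-pinched form a bounded set. If a closed manifold $M^n$ has positive scalar curvature and its curvature tensor lies in $\mathcal F$ at every point, then the normalized Ricci flow converges to a metric of constant positive curvature.
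\end{known}

We need a version with auxiliary variables. Let $\mathcal V$ be a finite-dimensional orthogonal representation of $O(n)$. Consider the following data, all compatible with the action:
\begin{itemize}
\item linear maps $\kappa:\mathcal V\to\mathbb R$ and $R:\mathcal V\to\mathcal C$;
\item a set $\Omega$, the intersection of a closed convex cone with $\{\kappa>0\}$;
\item a smooth ODE on $\{\kappa>0\}$ which preserves $\Omega$ and along which $R'=Q(R)$;
\item a continuous convex function $\Theta:\Omega\to[0,\infty)$, homogeneous of degree one.
\end{itemize}
For nonsmooth functions, a prime means the upper right derivative along the ODE.

\begin{lem}\label{criterion}
Suppose there are $\theta_0,C_0>0$ and $\sigma\in(0,1)$ such that, at every $\xi\in\Omega$ with $\Theta<\theta_0\kappa$,
\begin{gather}
\abs\xi\le C_0\kappa,\qquad\kappa\le C_0\scal(R),\qquad\abs{R-\kappa I}^2\le C_0\kappa\Theta,\label{crit1}\\
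\kappa'>0,\qquad\Theta'\le(1-\sigma)\frac{\kappa'}{\kappa}\Theta.\label{crit2}
\end{gather}
Let $0<\theta<\theta_0$. If the curvature tensor of a closed manifold $M^n$ is at each point of the form $R(\xi)$ with $\xi\in\Omega$ and $\Theta(\xi)\le\theta\kappa(\xi)$, then the conclusion of Theorem \ref{Ham} holds.
\end{lem}

\begin{proof}
By \eqref{crit1}, $M$ has positive scalar curvature, and $\kappa$ is bounded on the points $\xi$ in question. So for large $\Lambda$ they all lie in
$$
\widetilde{\mathcal F}=\{0\}\cup\left\{\xi\in\Omega:\ \Theta\le\min(\theta\kappa,\Lambda\kappa^{1-\sigma})\right\}.
$$
This set is convex. By \eqref{crit1} it is closed and the map $R$ is proper on it. Hence $\mathcal F=R(\widetilde{\mathcal F})$ is closed, convex and $O(n)$-invariant.

By \eqref{crit2}, both $\Theta/\kappa$ and $\Theta/\kappa^{1-\sigma}$ are nonincreasing along a solution starting in $\widetilde{\mathcal F}\setminus\{0\}$. This solution stays in a compact subset of $\Omega$ as long as $R(t)$ is bounded, so it exists as long as $R(t)$ does. Thus $\mathcal F$ is invariant under Hamilton's ODE. Finally, on $\widetilde{\mathcal F}$ we have $\abs{R/\kappa-I}^2\le C_0\Lambda\kappa^{-\sigma}$, and $\kappa\to\infty$ as $\abs R\to\infty$. Therefore Theorem \ref{Ham} applies.
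\end{proof}

\section{Sphere theorems for pinched scalar curvature}

We begin with two algebraic lemmas. The first is an analogue for curvature tensors of an inequality of Gurvits and Barnum \cite{GB02}. Averages of Jacobi operators are also used in \cite{LMPa}.

\begin{lem}\label{size}
Let $n\ge7$, and let $S\in\mathcal C$ have nonnegative sectional curvature and scalar curvature $2\tau$. Then its traceless Ricci tensor and its Weyl tensor satisfy
$$
\abs{E}^2\le\frac{2(n-2)}n\tau^2,\qquad\abs{W}^2\le\frac{n-2}n\tau^2.
$$
\end{lem}

\begin{proof}
We have $0\le Ric\le\tau\,\id$, so $\frac4n\tau^2\le\abs{Ric}^2\le2\tau^2$. This gives the first inequality.

The Jacobi operator $\hat S(xx^T)$ is nonnegative and has trace $Ric(x,x)$. Hence $|\hat S(xx^T)|^2\le Ric(x,x)^2$. Taking the expectation over a standard Gaussian vector $x$ and using \eqref{id1}, we get
$$
\abs{Ric}^2+6\abs S^2\le4\tau^2+2\abs{Ric}^2.
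$$
By \eqref{norm},
$$
\abs W^2\le\frac23\tau^2+\frac{2\tau^2}{(n-1)(n-2)}+\left(\frac16-\frac1{n-2}\right)\abs{Ric}^2.
$$
For $n\ge8$, the upper bound on $\abs{Ric}^2$ gives $\abs W^2\le\frac{n-3}{n-1}\tau^2$. For $n=7$, the lower bound gives $\abs W^2\le\frac57\tau^2$.
\end{proof}

The best constant in the next lemma is the subject of a conjecture of B\"ohm and Wilking, see \cite{Pol23}. A rough value is enough here.

\begin{lem}\label{cubic}
Every Weyl tensor satisfies $\hin{Q(W)}W\le\frac{11}5\abs W^3$.
\end{lem}

\begin{proof}
Let $W$ maximize $\hin{Q(W)}W$ among unit Weyl tensors, and let $c$ be the maximum. Then $Q(W)=cW$, and we may assume $c>0$. Let $r_1\ge r_2\ge\cdots$ and $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $\hat W$ on $\so$ and on $\Sym$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{c}
\sum r_i^2=1,\qquad\sum\mu_i^2=3,\qquad c=\frac32\sum r_i^3+\frac12\sum\mu_i^3.
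\end{equation}

Choose eigenvectors $\omega_i\in\so$ which are orthonormal for $\frac12\hin\cdot\cdot$, and let $c_{ijk}$ be the structure constants in this basis. The rotation angles $\vartheta_p$ of $\omega_1$ satisfy $\sum\vartheta_p^2=1$. The nonzero eigenvalues of $\mathrm{ad}\,\omega_1$ have modulus $\abs{\vartheta_p\pm\vartheta_q}$ with $p\neq q$, or $\abs{\vartheta_p}$. Hence $\sum_kc_{1jk}^2\le2$ for each $j$. The formula $Q(W)=W^2+W^\#$ now gives
$$
cr_1=r_1^2+\frac12\sum_{j,k}c_{1jk}^2r_jr_k\le r_1^2+\frac12\sum_{j\ne1}r_j^2\sum_kc_{1jk}^2\le1.
$$
Therefore $\sum r_i^3\le r_1\le1/c$.

Next let $h_1,h_2\in\Sym$ be orthonormal eigenvectors for $\mu_1,\mu_2$, and put $Y=\mu_1h_1\wedge h_1+\mu_2h_2\wedge h_2$. H\"older's inequality gives $\abs{\tr(h_1h_2h_1h_2)}^2\le\tr h_1^4\,\tr h_2^4$. Thus, by \eqref{id4},
$$
2\abs Y^2=\mu_1^2+\mu_2^2-\left(\mu_1^2\tr h_1^4+2\mu_1\mu_2\tr(h_1h_2h_1h_2)+\mu_2^2\tr h_2^4\right)\le\mu_1^2+\mu_2^2.
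$$
Since $\mu_1^2+\mu_2^2=2\hin WY\le2\abs Y$, we obtain $\mu_1^2+\mu_2^2\le2$.

We claim that $\sum\mu_i^3\le3$. This is clear if $\mu_1\le1$. Otherwise put $s=\sqrt{2-\mu_1^2}\in[0,1)$. Then $\mu_i\le s$ for $i\ge2$, and
$$
\sum\mu_i^3-3\le\mu_1^2(\mu_1-1)-(1-s)(1+s^2)=(1-s^2)\left(\frac{\mu_1^2}{1+\mu_1}-\frac{1+s^2}{1+s}\right).
$$
The first fraction is at most $2(\sqrt2-1)$ and the second is at least $2(\sqrt2-1)$, which proves the claim.

Now \eqref{c} gives $c\le\frac3{2c}+\frac32$. Hence $c\le\frac{3+\sqrt{33}}4<\frac{11}5$.
\end{proof}

For the rest of this section put $N=n-1$. For $y\ge0$ let
$$
\chi(y)=\max_{0\le s\le1}\left(2sy-\frac{s^2}N\right)=
\begin{cases}Ny^2,&y\le1/N,\\ 2y-1/N,&y\ge1/N.\end{cases}
$$
For a curvature tensor with $\lambda>0$, define
$$
y=\sqrt{\frac{2(n-2)}{N}}\,\frac{\abs W}\lambda,\qquad f=\frac{\abs E^2}{\lambda^2}+\chi(y).
$$
Theorems \ref{Kmax} and \ref{Kmin} will follow from the next result.

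\begin{theorem}\label{normpinch}
Let $M^n$ $(n\ge7)$ be a closed manifold with positive scalar curvature. If $f<1$ everywhere, then the normalized Ricci flow converges to a metric of constant positive curvature.
\end{theorem}

\begin{rem}
Convergence theorems in terms of $\abs E$ and $\abs W$ go back to Huisken \cite{Hui85}, Margerin \cite{Mar86} and Nishikawa \cite{Nis86}; see also Margerin's later note \cite{Mar94}. Huisken's condition allows $\abs W$ of order $R_0$, while $f<1$ allows order $nR_0$. Invariant cones with Weyl curvature of this larger order appear in unpublished work of B\"ohm and Wilking, see \cite{RS13}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{normpinch}]
Choose $\theta_0$ with $\max_Mf<\theta_0<1$. We apply Lemma \ref{criterion} with $\mathcal V=\mathcal C$, $\kappa=R_0$, $\Omega=\{R_0>0\}$ and $\Theta=R_0f$. The function $\Theta$ is convex, because $\abs E^2/\lambda$ is convex and $\lambda\chi(y)$ is a maximum of convex functions. Condition \eqref{crit1} is clear. By homogeneity, it suffices to check \eqref{crit2} at a point where $\lambda=1$ and $f<\theta_0$.

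The Cauchy--Schwarz inequality for $E$ and the traceless part of $E^2$ gives $\tr E^4\ge\frac1n\abs E^4+(\tr E^3)^2/\abs E^2$ if $E\neq0$. Since $Ric(E\wedge E)=-E^2$, formula \eqref{norm} yields
\begin{align*}
\abs{(E\wedge E)_W}^2&=\frac{n^2-3n+3}{2N(n-2)}\abs E^4-\frac n{2(n-2)}\tr E^4\\
&\le\frac{n-2}{2N}\abs E^4-\frac n{2(n-2)}\frac{(\tr E^3)^2}{\abs E^2}.
\end{align*}
Hence there is $\varphi\in[0,\pi]$, arbitrary if $E=0$, with
$$
-\tr E^3=\frac{n-2}{\sqrt{nN}}\abs E^3\cos\varphi,\qquad\abs{(E\wedge E)_W}\le\sqrt{\frac{n-2}{2N}}\abs E^2\sin\varphi.
$$
Put $x=\sqrt{N/n}\,\abs E$ and $s=\min(Ny,1)$, so that $d\chi/dy=2s$. For $n\ge7$ we have $\frac{11}5\sqrt{\frac N{2(n-2)}}\le\frac{2N}n$. So \eqref{system}, \eqref{id4} and Lemma \ref{cubic} give
\begin{align*}
\frac12\left(\frac{\abs E^2}{\lambda^2}\right)'&\le-\frac{\abs E^2}N\left(1+x^2-2x\cos\varphi-Ny\sin\varphi\right),\\
y'&\le-y\left(1+\frac{\abs E^2}n\right)+\frac{2N}ny^2+\frac{\abs E^2}N\sin\varphi.
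\end{align*}
Adding $s$ times the second inequality to the first, we find
$$
\frac12f'\le-\frac{\abs E^2}N\Big[(x-\cos\varphi)^2+(\sin\varphi-s)(\sin\varphi-Ny)\Big]-sy\left[1-\frac Nn\left(\abs E^2+2y\right)\right].
$$

Either $s=Ny$ or $s=1\le Ny$. In both cases the first bracket is at least $\ell^2$, where $\ell$ is the distance from $(x,s)$ to $(\cos\varphi,\sin\varphi)$ in the plane. Since $\abs E^2+2y\le f+\frac1N$, the second bracket is at least $\gamma=\frac Nn(1-\theta_0)$. We also have
$$
\abs E\le1,\qquad sy\ge\frac{s^2}{2N}+\frac{\chi(y)}4,\qquad \ell+s\ge1-x\ge1-\sqrt{\theta_0}.
$$
Consequently,
$$
\frac12f'\le-\frac{\gamma\abs E^2}{2N}(\ell^2+s^2)-\frac\gamma4\chi(y)\le-\sigma f,\qquad\sigma=\frac{\gamma(1-\sqrt{\theta_0})^2}{4N}.
$$
As $1\le\lambda'\le2$, this implies $f'\le-\sigma\lambda'f$, which is \eqref{crit2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Kmax} and \ref{Kmin}]
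Either assumption implies that, at each point,
$$
\min\left(K_{max}-R_0,\ R_0-K_{min}\right)<\frac{2-\sqrt2}{n-2}R_0.
$$
In particular $R_0>0$. Put $a=\sqrt2-1$. The tensors $K_{max}I-R$ and $R-K_{min}I$ have nonnegative sectional curvature, and one of them has scalar curvature $2\tau$ with
$$
\frac\tau\lambda<\frac a{\sqrt2}\cdot\frac n{n-2}.
$$
Up to sign, it has the same $E$ and $W$ as $R$. Lemma \ref{size} gives
$$
\frac{\abs E^2}{\lambda^2}<\frac{a^2n}{n-2},\qquad y<a\sqrt{\frac nN}.
$$
Now $\chi$ is increasing, $a\sqrt{n/N}>1/N$, and $a^2+2a=1$. Therefore
$$
f<\frac{a^2n}{n-2}+2a\sqrt{\frac nN}-\frac1N\le1+\frac{2a^2}{n-2}-\frac{1-a}{n-1}<1,
$$
and Theorem \ref{normpinch} applies.
\end{proof}

The following standard spaces show that our pinching constants have the optimal order.

\begin{exam}\label{exam}
The products of unit spheres $\Sph^1\times\Sph^{n-1}$ and $\Sph^2\times\Sph^{n-2}$ have $K_{max}=1$ and, respectively,
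$$
R_0=\frac{n-2}n,\qquad R_0=1-\frac{4(n-2)}{n(n-1)}.
$$
The space $\mathbb CP^{n/2}$ has $K_{min}=\big(1-\frac3{n+2}\big)R_0$ and $\frac{Ric}{n-1}>\frac14K_{max}$.
\end{exam}

\section{Sphere theorems for pinched Ricci curvature}

Under the assumption of Theorem \ref{Ric}, the curvature operator may have negative eigenvalues of order $\delta n^2K_{max}$, so Theorem \ref{normpinch} does not apply. We will collect these eigenvalues in a nonnegative operator $P$. The decay of $P$ under the ODE then pays for the error terms which $P$ produces. An auxiliary nonnegative operator without the Bianchi identity was used by Brendle \cite{Bre19} to construct different invariant cones.

Let $\mathcal P$ be the cone of nonnegative admissible operators which vanish on $\Sym$. Write $P\in\mathcal P$ as $\sum_a\omega_a\otimes\omega_a$ with $\omega_a\in\so$, and put $\Phi X=\sum_a\omega_aX\omega_a^T$. Then $\Phi_{ij,kl}=P_{ik,jl}$, and by \eqref{id5},
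\begin{equation}\label{Phi}
\widehat{\Gamma(P)}=P+2\Phi+\Phi\iota,\qquad\rho(\Phi^2)=\rho(P^2).
\end{equation}
Thus $\widehat{\Gamma(P)}$ equals $3\Phi$ on $\Sym$ and $P+\Phi$ on $\so$.

\begin{lem}\label{est}
Let $v$ be a unit vector and $X$ a pure matrix with $\abs X=1$.
\begin{enumerate}
\item If $F\ge0$ is admissible, then
\begin{align*}
\abs{\Gamma(F)}_v&\le3\rho(F)(v,v)+2\|F\|,\\
|\langle\widehat{\Gamma(F)}X,X\rangle|&\le3\hin{\rho(F)}{XX^T}+\|F\|,\\
\|\widehat{\Gamma(F)}(vv^T)\|_1&\le3\rho(F)(v,v)+\|F(vv^T)\|_1.
\end{align*}
\item If $P\in\mathcal P$, then $\abs{\hin{\Phi X}X}\le\hin{\rho(P)}{XX^T}$. In particular $\|\Phi\|\le\|\rho(P)\|$.
\item If $h,k\in\Sym$, then $\abs{h\wedge k}_v$ and $\|\widehat{h\wedge k}\|$ are at most $2\abs h\abs k$, and
$$
\|\widehat{h\wedge k}(vv^T)\|_1\le2n\|h\|\|k\|,\qquad\|\widehat{h\wedge h}(vv^T)\|_1\le n\,h(v,v)^2+2\abs h^2.
$$
\end{enumerate}
\end{lem}

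\begin{proof}
As an array in $j,k,l$, each of the four terms of $\Gamma(F)_{vjkl}$ has squared norm $\rho(F^2)(v,v)\le\|F\|\rho(F)(v,v)$. This gives the first inequality in (1). Write $F=\sum X_a\otimes X_a$ with pure $X_a$. Then
$$
\sum_a\abs{\hin{X_aXX_a}X}=\sum_a\abs{\hin{X_aX}{XX_a^T}}\le\sum_a\abs{X_aX}^2=\hin{\rho(F)}{XX^T},
$$
and $\sum_a\|X_avv^TX_a\|_1=\rho(F)(v,v)$. Together with \eqref{id5}, this proves the rest of (1), and also (2).

For (3), note that $\sum(h\wedge k)_{ijkl}^2\le4\abs h^2\abs k^2$ and
$$
2\,\widehat{h\wedge k}(vv^T)=h(v,v)k+k(v,v)h-hv(kv)^T-kv(hv)^T.
$$
Now use $\|h\|_1\le\sqrt n\abs h\le n\|h\|$.
\end{proof}

The next lemma splits off $P$ with constants independent of $n$. Its statement was suggested by the noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LP91}; compare the moment method in \cite{HM07}. The proof does not use that inequality.

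\begin{lem}\label{split}
Let $S\in\mathcal C$ have nonnegative sectional curvature and $Ric(S)\le\id$. Then there is $P\in\mathcal P$ such that, with $Z=\Gamma(P)-S$,
$$
\rho(P)\le5\,\id,\qquad\|\hat Z\|\le16,\qquad\abs Z_v^2\le30\quad\text{for all unit vectors }v.
$$
\end{lem}

\begin{proof}
\emph{Step 1: consequences of nonnegative curvature.}
We have $\|\hat S(vv^T)\|_1=Ric(v,v)\le1$. By the spectral theorem, $\|\hat Sh\|_1\le\|h\|_1$ for all $h\in\Sym$. So the eigenvalues of $\hat S$ on $\Sym$ lie in $[-1,1]$.

Let $x$ be a standard Gaussian vector, and let $u(x)$ be a polynomial vector field of degree at most two with $\Ex u=0$. Denote by $u^+$ and $u^-$ the symmetric and skew parts of the matrix $(\partial_iu_l)$. Apply the identity $\Ex[x_ix_kg]=\delta_{ik}\Ex g+\Ex[\partial_i\partial_kg]$ to $g=u_ju_l$. The terms with second derivatives of $u$ have mean zero, and we get
\begin{equation}\label{gauss}
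\begin{aligned}
\Ex\,S(x,u,x,u)&=\Ex\Big[Ric(u,u)+\sum S_{ijkl}(\partial_iu_j\,\partial_ku_l+\partial_ku_j\,\partial_iu_l)\Big]\\
&=\Ex\Big[Ric(u,u)+3\langle\hat Su^-,u^-\rangle-\langle\hat Su^+,u^+\rangle\Big].
\end{aligned}
\end{equation}
The choice $u=\omega x$ with $\omega\in\so$ shows that $\hat S\ge-\frac13$ on $\so$.

Now let $Z\in\mathcal C$ be arbitrary, fix a unit vector $v$, and define $\eta_k\in\so$ by $(\eta_k)_{ij}=Z_{vkij}$. Thus $\sum\abs{\eta_k}^2=\abs Z_v^2$. We claim that
\begin{equation}\label{key}
\hin SZ_v^2\le\abs Z_v^2+3\sum_k\langle\hat S\eta_k,\eta_k\rangle.
\end{equation}
Take $u_l=\sum_{i,k}Z_{vilk}(x_ix_k-\delta_{ik})$. The Bianchi identity gives $\sum R_{vilk}Z_{vkli}=\frac12\hin RZ_v$ for every $R\in\mathcal C$. It also gives $u^-=-\frac32\sum_kx_k\eta_k$. Therefore
$$
\Ex\,S(x,v,x,u)=\tfrac32\hin SZ_v,\qquad\Ex\abs u^2=\tfrac32\abs Z_v^2,\qquad\Ex\abs{u^+}^2=\left(3-\tfrac94\right)\abs Z_v^2.
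$$
The bilinear form $\Ex\,S(x,\cdot,x,\cdot)$ on vector fields is nonnegative, and its value on $(v,v)$ is $Ric(v,v)\le1$. By the Cauchy--Schwarz inequality and \eqref{gauss},
$$
\tfrac94\hin SZ_v^2\le\left(\tfrac32+\tfrac34\right)\abs Z_v^2+\tfrac{27}4\sum_k\langle\hat S\eta_k,\eta_k\rangle.
$$
This is \eqref{key}.

\emph{Step 2: the choice of $P$.}
Let $P=\sum\omega_a\otimes\omega_a$ minimize $\frac13\abs{\Gamma(P)-S}^2$ on the compact convex set $\{P\in\mathcal P:\rho(P)\le5\,\id\}$, and let $Z=\Gamma(P)-S$. By \eqref{id2}, the gradient of this function is $\hat Z|_{\so}$. A small multiple of the identity of $\so$ satisfies both constraints strictly, so Lagrange multipliers exist. Namely, there is a symmetric matrix $Y\ge0$ such that the operator $V\omega=\hat Z\omega+Y\omega+\omega Y$ on $\so$ satisfies
$$
V\ge0,\qquad VP=0,\qquad \rho(P)Y=5Y.
$$
Put $y=\|Y\|$. Then $\hat Z\ge-2y$ on $\so$, and $\hat Z\omega_a=-Y\omega_a-\omega_aY$. Expanding $\Gamma(P)$, we obtain
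$$
\hin Z{\Gamma(P)}_v=6\sum_a\langle(\hat Z\omega_a)v,\omega_av\rangle\le-6\rho(P)(Yv,v)=-30Y(v,v).
$$
In other words,
\begin{equation}\label{EL}
\abs Z_v^2+30Y(v,v)\le-\hin SZ_v.
\end{equation}

\emph{Step 3: the bounds.}
On $\so$ we have $\hat S=P+\Phi-\hat Z\le P+5+2y$. Moreover,
$$
\sum_k\hin{P\eta_k}{\eta_k}=4\sum_a|(\hat Z\omega_a)v|^2=4\sum_a\abs{Y\omega_av+\omega_aYv}^2\le80y^2.
$$
So \eqref{key} gives
$$
\hin SZ_v^2\le(16+6y)\abs Z_v^2+240y^2.
$$
Let $q$ be the maximum over $v$ of the left side of \eqref{EL}. Then $y\le q/30$. At a maximizing $v$ we get $q^2\le16q+\frac15q^2+\frac4{15}q^2$, so $q\le30$. Hence $\abs Z_v^2\le30$ for all $v$, and $y\le1$.

It remains to bound $\hat Z$. On $\Sym$ it equals $3\Phi-\hat S$, whose norm is at most $16$. On $\so$ we have $-2\le\hat Z\le V$. If $V\ne0$, let $\eta$ be a unit eigenvector for its largest eigenvalue. Then $P\eta=0$, and so
$$
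\|V\|\le\hin{\Phi\eta}\eta-\langle\hat S\eta,\eta\rangle+2y\le5+\tfrac13+2.\qedhere
$$
\end{proof}

We now set up the data for Lemma \ref{criterion}. Let $\Omega$ be the set of all $\xi=(R,P,\kappa,B)$ with $R\in\mathcal C$, $P\in\mathcal P$, $\kappa>0$ and $B\in\Sym$ traceless. Put
$$
H=\frac B\kappa,\quad A=\sqrt\kappa\,(\id+H),\quad T=R-A\wedge A,\quad Z=T+\Gamma(P),\quad\Pi=108\rho(P).
$$
For a unit vector $v$, write $\mu_v=\|\hat T(vv^T)\|_1$. Let $\phi(b)=\frac{\abs b}{100}+b^2$. With $v$ ranging over unit vectors and $X$ over pure unit matrices, define
\begin{align*}
m&=\max\left\{\max_v\big(\abs Z_v+\Pi(v,v)\big),\ \max_X\big(|\langle\hat ZX,X\rangle|+\hin\Pi{XX^T}\big)\right\},\\
J&=\max_v\big(\mu_v+\Pi(v,v)+n\kappa\,\phi(H(v,v))\big),\\
\Theta&=m+J+4\kappa\abs H^2.
\end{align*}
The function $\Theta$ is continuous, $O(n)$-invariant and homogeneous of degree one.

\begin{lem}\label{convex}
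The function $\Theta$ is convex on $\Omega$.
\end{lem}

\begin{proof}
It suffices to prove subadditivity. Let $\xi=\xi_1+\xi_2$ and $h=\sqrt{\kappa_1\kappa_2/\kappa}\,(H_1-H_2)$. Every quadratic map $q$ on $\Sym$ satisfies
\begin{equation}\label{variance}
\kappa\,q(H)=\kappa_1q(H_1)+\kappa_2q(H_2)-q(h).
\end{equation}
Since $A\wedge A=\kappa I+2B\wedge\id+\kappa H\wedge H$, it follows that
$$
T=T_1+T_2+h\wedge h,\qquad Z=Z_1+Z_2+h\wedge h.
$$
Lemma \ref{est}(3) gives $m\le m_1+m_2+2\abs h^2$. It also gives $J\le J_1+J_2+2\abs h^2$, because the term $n\,h(v,v)^2$ is cancelled by \eqref{variance} with $q(H)=nH(v,v)^2$. Finally, \eqref{variance} with $q(H)=4\abs H^2$ cancels the remaining $4\abs h^2$.
\end{proof}

The matrix $A$ determines $(\kappa,B)$, since $\sqrt\kappa=\frac1n\tr A$. Introduce the admissible operators
$$
\Psi X=AXA-\kappa X,\qquad L=\hat T-\Psi\iota+P=\hat Z-\Psi\iota-2\Phi-\Phi\iota,
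$$
and consider the system
\begin{equation}\label{lift}
\begin{aligned}
R'&=Q(R),\\
P'&=LP+PL-P^2,\\
A'&=\tfrac12\left(\abs A^2-\kappa\right)A+\hat TA-\kappa^{3/2}H.
\end{aligned}
\end{equation}
As a vector field in $\xi$, it is smooth, equivariant and homogeneous of degree two. It preserves $\Omega$, because $P'=(L-\frac12P)P+P(L-\frac12P)$ keeps $P(t)$ congruent to $P(0)$.

\begin{lem}\label{decay}
There is an absolute constant $\varepsilon>0$ with the following property. If $n\ge4$ and $\Theta<\varepsilon n\kappa$, then
$$
\scal(R)\ge\frac{n^2}2\kappa,\qquad\frac n2\kappa^2\le\kappa'\le2n\kappa^2,\qquad\Theta'\le\left(1-\frac1{4n}\right)\frac{\kappa'}\kappa\Theta.
$$
\end{lem}

\begin{proof}
We compute at a point where $\kappa=1$. The letter $C$ denotes constants independent of $n$ and $\varepsilon$. Put
$$
d=\|H\|,\qquad\mu=\max_v\mu_v,\qquad\mathcal E=m^2+nd^2.
$$
The definition of $\Theta$ gives
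\begin{equation}\label{small}
m\le\varepsilon n,\qquad\mu\le\varepsilon n,\qquad nd\le100\,\Theta\le100\,\varepsilon n.
\end{equation}
We take $\varepsilon\le\frac1{20000}$, so that $d\le\frac1{200}$, $\|A\|\le2$ and $\|\Psi\|\le3d$. Each of $\|\hat Z\|$, $\abs Z_v$ and $\|\Pi\|$ is at most $m$. By Lemma \ref{est}(2), the operator $\hat T=\hat Z-3\Phi$ on $\Sym$ has norm at most $m$, and $\|L\|^2\le C\mathcal E$. In particular,
$$
\scal(R)=n^2-n-\abs H^2+\langle\hat T\id,\id\rangle\ge n^2-n-nd^2-nm\ge\frac{n^2}2.
$$

\emph{Step 1: the evolution of $\kappa$ and $H$.}
Let $\beta=\frac1n\tr(\hat TA)$, so that $\abs\beta\le2m$. The third equation of \eqref{lift} gives
\begin{equation}\label{H}
\kappa'=n-1+\abs H^2+2\beta\in\left[\tfrac n2,2n\right],\qquad H'=-H+\hat TA-\beta A.
\end{equation}
Hence
\begin{equation}\label{H2}
(\abs H^2)'\le-2\abs H^2+Cnmd.
\end{equation}
Since $(\hat TA)(v,v)=\langle\hat T(vv^T),A\rangle$, the number $b=H(v,v)$ satisfies $\abs{b'+b}\le2\mu_v+4m$. As $\frac1{100}+2d\le\frac1{50}$, we obtain
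\begin{equation}\label{phi}
\big(\phi(b)\big)'\le-\phi(b)+\tfrac1{50}(2\mu_v+4m).
\end{equation}

\emph{Step 2: the evolution of $T$ and $Z$.}
Put $G=\hat T-\Psi\iota=L-P$. By \eqref{id4} we have $\hat R=A\otimes A+(G-\iota)$. Moreover $(G-\iota)A=\hat TA-A^3$, and $\Gamma(G\iota)=I-A\wedge A$ by \eqref{id3}. Squaring $\hat R$ and applying \eqref{id3} again, we find
$$
Q(R)=\left(\abs A^2+2\right)A\wedge A+2A\wedge(\hat TA-A^3)-I+\Gamma(G^2).
$$
We subtract $2A\wedge A'$, and use $A^3=A+2H+3H^2+H^3$ and $I=(A-H)\wedge(A-H)$. Since $G^2+P'=L^2$, the result is
\begin{equation}\label{TZ}
T'=\Gamma(G^2)+U,\qquad Z'=\Gamma(L^2)+U,
\end{equation}
where $U=-H\wedge H-2A\wedge(3H^2+H^3)$. By Lemma \ref{est}(3),
\begin{equation}\label{U}
\abs U_v+\|\hat U\|+\|\hat U(vv^T)\|_1\le Cnd^2\le C\mathcal E.
\end{equation}

\emph{Step 3: the decay of $P$.}
We claim that
\begin{equation}\label{damp}
\Pi'+3\rho(L^2)\le C\mathcal E\,\id,\qquad\Pi'+3\rho(G^2)\le C\mathcal E\,\id.
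\end{equation}
Let $L_0=\hat Z-\Psi\iota$. Then $\rho(L_0^2)(v,v)\le2\abs Z_v^2+2n\|\Psi\|^2\le C\mathcal E$. We have
$$
L=L_0-(2\Phi+\Phi\iota),\qquad G=L_0-(2\Phi+\Phi\iota)-P,\qquad(2\Phi+\Phi\iota)^2\le9\Phi^2.
$$
The expression $\rho(F^2)(v,v)^{1/2}$ is a seminorm in $F$. So by \eqref{Phi}, for $F=L$ and for $F=G$,
\begin{equation}\label{LG}
\rho(F^2)(v,v)\le\left(C\sqrt{\mathcal E}+4\rho(P^2)(v,v)^{1/2}\right)^2\le18\rho(P^2)(v,v)+C\mathcal E.
\end{equation}
On the other hand,
$$
P'=L_0P+PL_0-P^2-(\Phi P+P\Phi)\le2L_0^2-\tfrac12P^2-(\Phi P+P\Phi),
$$
and
$$
\abs{\rho(\Phi P+P\Phi)(v,v)}=2\Big|\sum_{a,c}\hin{\omega_a\omega_cv}{\omega_c\omega_av}\Big|\le2\sum_{a,c}\abs{\omega_a\omega_cv}^2\le2\|\rho(P)\|^2\le C\mathcal E.
$$
Thus $\Pi'\le-54\rho(P^2)+C\mathcal E\,\id$. Together with \eqref{LG}, this proves \eqref{damp}.

\emph{Step 4: the evolution of $\Theta$.}
Writing norms and absolute values as maxima of linear functionals, we see that $m$ and $J$ are maxima of compact families of smooth functions. So the right derivative of each is that of its defining expression at some maximizing $v$ or $X$.

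Apply Lemma \ref{est}(1) with $F=L^2$. By \eqref{TZ}, \eqref{U} and \eqref{damp},
\begin{equation}\label{m}
m'\le C\mathcal E.
\end{equation}
On $\Sym$ we have $G=\hat T-\Psi$. By the spectral theorem, $\|Gh\|_1\le(\mu+3d)\|h\|_1$ for $h\in\Sym$. Also $\|G(vv^T)\|_1\le\mu_v+3d$. So Lemma \ref{est}(1) with $F=G^2$ gives in the same way
\begin{equation}\label{mu}
\big(\mu_v+\Pi(v,v)\big)'\le(\mu+3d)(\mu_v+3d)+C\mathcal E.
\end{equation}
By \eqref{small}, each of $\mathcal E$, $nmd$ and $(\mu+3d)(\mu_v+3d)$ is at most $C\varepsilon n(m+\mu_v+d)$. We now combine \eqref{H}, \eqref{H2}, \eqref{phi}, \eqref{m} and \eqref{mu}. For a suitable $v$ attaining $J$, and with $b=H(v,v)$,
\begin{align*}
\Theta'-\kappa'\Theta\le&-\frac n2\big(m+\mu_v+\Pi(v,v)\big)-n\phi(b)-8\abs H^2\\
&+\frac n{50}(2\mu_v+4m)+C\varepsilon n(m+\mu_v+d).
\end{align*}
Fix this $C$, and require also $\varepsilon\le\frac1{200C}$. Then $C\varepsilon nd\le\frac12\Theta$ by \eqref{small}, and
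$$
\Theta'-\kappa'\Theta\le-\frac n3\big(m+\mu_v+\Pi(v,v)\big)-n\phi(b)-8\abs H^2+\frac12\Theta\le-\frac12\Theta.
$$
Since $\kappa'\le2n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ric}]
We apply Lemma \ref{criterion} to the system \eqref{lift}, with $\theta_0=\varepsilon n$ and $\sigma=\frac1{4n}$. On $\{\Theta<\theta_0\kappa\}$, the norms of $P$, $Z$, $B$ and $\kappa H\wedge H$ are at most $C(n)\Theta$. Hence so is the norm of $R-\kappa I$. Together with Lemmas \ref{convex} and \ref{decay}, this verifies the hypotheses on $\Theta$.

It remains to lift the curvature tensor $R$ at a point of $M$. Since $Ric\le(n-1)K_{max}$, the assumption forces $K_{max}>0$. Take $\kappa=K_{max}$ and $B=0$. The tensor $S=\kappa I-R=-T$ has nonnegative sectional curvature, and $Ric(S)\le\delta n\kappa\,\id$. In particular $\mu_v\le\delta n\kappa$. After scaling, Lemma \ref{split} provides $P\in\mathcal P$ with
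$$
\|\Pi\|\le540\,\delta n\kappa,\qquad\|\hat Z\|\le16\,\delta n\kappa,\qquad\abs Z_v\le6\,\delta n\kappa.
$$
Therefore $\Theta\le(556+541)\,\delta n\kappa$. For $\delta=\varepsilon/2200$ we get $\Theta\le\frac12\theta_0\kappa$ at every point, and Lemma \ref{criterion} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weakRic}]
Extend a unit vector $v$ to an orthonormal $k$-frame. Each of the other $k-1$ vectors has Ricci curvature at most $(n-1)K_{max}$. Hence
$$
Ric(v,v)>\big((k-\delta)-(k-1)\big)(n-1)K_{max}=(1-\delta)(n-1)K_{max},
$$
and Theorem \ref{Ric} applies.
\end{proof}

\end{document}
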